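\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\gf}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VN}{\mathrm{VN}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A direct proof of the Weyl asymptotic formula on graded Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a positive uniformly Rockland operator of order $m$ on a graded Lie group $G$. Liu, McDonald, Sukochev and Zanin found the asymptotics of the singular values of $M_f(1+P)^{-\gamma/m}$ for all $\gamma>0$ and $f\in C_c^\infty(G)$. We give a short proof of their formula. We magnify the operator around a point and show that its spectral projections converge. One Sobolev estimate turns this into a pointwise Weyl law, and dominated convergence finishes the proof. No zeta function, Tauberian theorem, Cwikel estimate or operator ideal is needed.
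\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the spectral asymptotic formula of Liu, McDonald, Sukochev and Zanin \cite[Theorem 1.4]{LMSZ26} for uniformly Rockland operators on graded Lie groups. We obtain the formula in its full generality (Theorem \ref{main}) by integrating a pointwise Weyl law (Theorem \ref{local}).

The number of singular values above a threshold is the rank of a projection, and so it is the integral of the kernel of that projection over the diagonal. Magnify the group around a point, at the scale dictated by the threshold. In the limit all coefficients become constant, and the projection converges to a translation invariant one. The kernel of the latter on the diagonal equals its von Neumann trace, which is the integrand in the formula. This one limit deals with the variable coefficients, the weight and the fractional power together.

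\subsection{History of Weyl-type asymptotics}

Birman and Solomyak \cite{BS77} proved Weyl's law for pseudodifferential operators of negative order on $\R^d$. The analogue for powers of a sub-Laplacian on a stratified group is due to McDonald, Sukochev and Zanin \cite{MSZ23}, and the general graded case to \cite{LMSZ26}. The proof in \cite{LMSZ26} has three stages. Constant coefficients are treated with a zeta function and the Wiener--Ikehara theorem. Variable coefficients are reached by patching, with perturbation theory in weak Schatten ideals. The exponent is then changed by means of operator integrals. These stages rest on Cwikel-type and commutator estimates.

Ponge \cite{Pon26a,Pon26b} has simplified this circle of ideas for spectral triples with compact resolvent. He assumes Weyl laws for the operators $aD^2a$ and deduces those for $a|D|^{-q}$, using double operator integrals and Birman--Solomyak perturbation theory. An application to closed Carnot manifolds is announced in \cite{Pon26a}, and a new proof of the Birman--Solomyak theorem is given in \cite{Pon26c}.

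Our argument follows an older line of work on the spectral function of a \emph{differential} operator. Rescaling around a point goes back to G{\aa}rding \cite{Gar53}, and bounding kernels through Sobolev mapping properties to Agmon \cite{Agm65}. The closest precedent is M\'etivier \cite{Met76}, who found the spectral function of H\"ormander-type operators by dilating them to a nilpotent model. See also \cite{CHT21} for heat kernels and \cite{Ber04} for Bergman kernels. What we add is that the scheme applies directly to $M_f(1+P)^{-2\gamma/m}M_{\bar f}$, although this operator is non-local and degenerates where $f$ vanishes. This is the content of Lemmas \ref{bound} and \ref{limit}.

\subsection{Graded Lie groups}

We work in the setting of \cite{LMSZ26}. Thus $G$ is a connected, simply connected Lie group whose Lie algebra is a finite direct sum $\gf=\bigoplus_{j\geqslant1}V_j\neq0$ with $[V_i,V_j]\subseteq V_{i+j}$. The dilation $\delta_h$, $h>0$, is the automorphism of $G$ that acts on $V_j$ as $h^j$. Haar measure is bi-invariant, and $\delta_h$ multiplies it by $h^Q$, where
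\[
Q=d_{\hom}=\sum_j j\dim V_j .
\]
An element $X\in\gf$ acts as the right-invariant vector field $Xu(x)=\frac{d}{dt}u(\exp(-tX)x)|_{t=0}$. Fix linearly independent elements $X_j\in V_{v_j}$, $1\leqslant j\leqslant n'$, that generate $\gf$. With $v$ the least common multiple of the $v_j$, put
\[
\Delta=-\sum_{j=1}^{n'}(-1)^{v/v_j}X_j^{2v/v_j}.
\]
We write $\|\cdot\|$ for the norm of $L_2=L_2(G)$ and for the operator norm, $M_a$ for multiplication by $a$, and $\chi_S$ for the indicator function of $S$.

\subsection{Differential operators}

For a word $\alpha=\alpha_1\cdots\alpha_k$, set $X^\alpha=X_{\alpha_1}\cdots X_{\alpha_k}$ and $\len\alpha=v_{\alpha_1}+\dots+v_{\alpha_k}$. Let $C_b^\infty(G)$ consist of the smooth functions $a$ for which every $X^\alpha a$ is bounded. We consider an operator $P$ of order $m\geqslant1$ and its frozen principal parts $P_g$ (written $P_g^{\rm top}$ in \cite{LMSZ26}):
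\[
P=\sum_{\len\alpha\leqslant m}M_{a_\alpha}X^\alpha,\qquad
P_g=\sum_{\len\alpha=m}a_\alpha(g)X^\alpha,\qquad a_\alpha\in C_b^\infty(G),\quad g\in G.
\]

\begin{definition}[\cite{LMSZ25}]
The operator $P$ is uniformly Rockland if, for some $c>0$,
\begin{equation}\label{rockland}
\|P_gu\|\geqslant c\,\|(-\Delta)^{m/2v}u\|,\qquad u\in C_c^\infty(G),\quad g\in G.
\end{equation}
We write $P\geqslant0$ if $\langle Pu,u\rangle\geqslant0$ for all $u\in C_c^\infty(G)$.
\end{definition}

By density, it makes no difference if Schwartz functions are used here. When both conditions hold, the closures of $P$ and $P_g$ are positive self-adjoint operators (Section \ref{sec-reg}), which we denote by the same letters.

\subsection{Main results}

Let $\mu(0,A)\geqslant\mu(1,A)\geqslant\cdots$ be the singular values of a compact operator $A$. Let $\tau$ be the Plancherel trace on the group von Neumann algebra (Section \ref{sec-vn}).

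\begin{theorem}[{\cite[Theorem 1.4]{LMSZ26}}]\label{main}
Suppose that $P\geqslant0$ is uniformly Rockland of order $m$, that $\gamma>0$ and that $f\in C_c^\infty(G)$. Then $A=M_f(1+P)^{-\gamma/m}$ is compact, and
\[
\lim_{k\to\infty}k^{\gamma/Q}\mu(k,A)=\Big(\frac1{\Gamma(\frac Qm+1)}\int_G|f(g)|^{Q/\gamma}\,\tau(e^{-P_g})\,dg\Big)^{\gamma/Q}.
\]
\end{theorem}

The function $f$ may be complex valued, and there is no restriction on $Q$ or $\gamma$. The proof gives the following local statement as well.

\begin{theorem}\label{local}
In the same setting, let $\psi_k$ be orthonormal eigenfunctions of $AA^*$ for its non-zero eigenvalues $\mu(k,A)^2$. They are continuous, and for every $g\in G$,
\[
\lim_{h\to0}\ h^Q\sum_{k:\ \mu(k,A)>h^\gamma}|\psi_k(g)|^2=\frac{|f(g)|^{Q/\gamma}\,\tau(e^{-P_g})}{\Gamma(\frac Qm+1)}.
\]
\end{theorem}

No result of \cite{LMSZ26} is used. Besides textbook operator theory, we need the basic properties of Sobolev spaces on $G$, and the regularity theorem of \cite{LMSZ25} that makes $P$ and its powers self-adjoint. The latter is also the starting point of \cite{LMSZ26}; for completeness it is reproved in Appendix \ref{app}. We do not revisit the variants for non-smooth $f$ and for signed eigenvalues, which \cite{LMSZ26} deduces from Theorem \ref{main}.

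\subsection{An example}

Let $G=\R^d$, with any grading. Then $P_g$ is a Fourier multiplier with some symbol $p(g,\xi)$, and the limit in Theorem \ref{local} equals
\[
(2\pi)^{-d}\,\mathrm{vol}\{\xi\in\R^d:\ |f(g)|\,p(g,\xi)^{-\gamma/m}>1\}.
\]
Its integral over $g$ is the phase space volume in the formula of Birman and Solomyak.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec-analysis} sets up Sobolev spaces and dilations.
\item Section \ref{sec-proj} contains three elementary lemmas on projections.
\item Section \ref{sec-proof} proves Theorems \ref{main} and \ref{local}.
\item Appendix \ref{app} proves the regularity theorem. A reader who accepts \cite{LMSZ25} can skip it.
\end{itemize}

\section{Analysis on graded Lie groups}\label{sec-analysis}

From now on, $P\geqslant0$ is uniformly Rockland of order $m$.

\subsection{Sobolev spaces}

A homogeneous right-invariant differential operator $R$ is called Rockland if $\pi(R)$ is injective on the smooth vectors of every non-trivial irreducible unitary representation $\pi$. The operator $-\Delta$ is positive, Rockland, and essentially self-adjoint on $C_c^\infty(G)$ \cite[Corollary 4.1.10, Proposition 4.1.15]{FR16}. For $s\geqslant0$, put
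\[
\Lambda=(1-\Delta)^{1/2v},\qquad W^s=\dom\Lambda^s,\qquad\|u\|_{W^s}=\|\Lambda^su\|.
\]
We use the following facts from \cite[Section 4.4]{FR16}; see in particular Theorems 4.4.16, 4.4.20 and 4.4.25 there. That book uses left-invariant operators, which the inversion $x\mapsto x^{-1}$ turns into ours.
\begin{enumerate}
\item[(S1)] $C_c^\infty(G)$ is dense in $W^s$, and $X^\alpha:W^{s+\len\alpha}\to W^s$ is bounded.
\item[(S2)] For $s>Q/2$, the space $W^s$ embeds continuously in the space of bounded continuous functions.
\item[(S3)] A positive Rockland operator of degree $q$ is self-adjoint on the domain $W^q$.
\end{enumerate}
We also use interpolation in Hilbert scales \cite[Chapter 1]{LM72}.
\begin{enumerate}
\item[(H)] Let $A_1,A_2\geqslant1$ be self-adjoint. A bounded operator that maps $\dom A_1$ boundedly into $\dom A_2$ maps $\dom A_1^\theta$ boundedly into $\dom A_2^\theta$ for $0\leqslant\theta\leqslant1$.
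\end{enumerate}

\begin{lemma}\label{mult}
If $f\in C_c^\infty(G)$, then $M_f$ is bounded on $W^s$ for every $s\geqslant0$.
\end{lemma}
\begin{proof}
If $s$ is a multiple of $2v$, then $\Lambda^s$ is a differential operator, and the Leibniz rule and (S1) apply. The other values of $s$ follow from (H).
\end{proof}

\subsection{Dilations}\label{sec-dil}

For $g\in G$ and $h>0$, write $u_{g,h}(x)=u(\delta_h(x)g)$. Then $U_{g,h}u=h^{Q/2}u_{g,h}$ defines a unitary operator on $L_2$. With $U=U_{g,h}$, the chain rule gives
\begin{equation}\label{conj}
UM_aU^{-1}=M_{a_{g,h}},\qquad UX^\alpha U^{-1}=h^{-\len\alpha}X^\alpha,\qquad
\Lambda^sU=U(1-h^{2v}\Delta)^{s/2v}.
\end{equation}
In particular, $U$ preserves each $W^s$. The magnification of $1+P$ around $g$ is
\[
L_{g,h}=h^m\,U(1+P)U^{-1}=h^m+\sum_{\len\alpha\leqslant m}h^{m-\len\alpha}M_{(a_\alpha)_{g,h}}X^\alpha .
\]
As $h\to0$, its coefficients converge to those of $P_g$, locally uniformly with all derivatives. Hence, for every integer $l\geqslant1$,
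\begin{equation}\label{freeze}
L_{g,h}^l\,u\to P_g^l\,u\quad\text{in }L_2,\qquad u\in C_c^\infty(G).
\end{equation}
Taking $l=1$ shows that $P_g\geqslant0$. So $P_g$ is itself a positive uniformly Rockland operator.

\subsection{Uniformly Rockland operators}\label{sec-reg}

The next statement combines \cite[Theorem 1.12 and Lemma 4.12]{LMSZ25}. A proof is given in Appendix \ref{app}.

\begin{theorem}\label{reg}
For every integer $l\geqslant1$, the differential operator $P^l$ is self-adjoint on the domain $W^{lm}$.
\end{theorem}

\begin{corollary}\label{domains}
The space $C_c^\infty(G)$ is a core for each $P^l$. For every $s\geqslant0$ we have $\dom(1+P)^{s/m}=W^s$, with equivalent norms. The same holds for each $P_g$.
\end{corollary}
\begin{proof}
By (S1), $C_c^\infty(G)$ is a core for the operator in Theorem \ref{reg}. The $l$-th power of the self-adjoint operator $P$ agrees with it on this core, so the two coincide. This gives the equality of domains for $s=lm$, and the norms are equivalent by the closed graph theorem. For other $s$, apply (H) to the identity operator, in both directions.
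\end{proof}

\section{Projections and traces}\label{sec-proj}

\subsection{Auxiliary lemmas}

The first lemma is the standard criterion for strong resolvent convergence; compare \cite[Section VIII.7]{RS80}.

\begin{lemma}\label{src}
Let $B_h$ and $B$ be positive self-adjoint operators. Let $\mathcal D\subseteq\dom B$ be such that $(1+B)\mathcal D$ is dense. Suppose that for each $w\in\mathcal D$ there are $w_h\in\dom B_h$ with $w_h\to w$ and $B_hw_h\to Bw$ as $h\to0$.
\begin{enumerate}[\rm(i)]
\item If $\varphi$ is continuous on $[0,\infty]$, then $\varphi(B_h)\to\varphi(B)$ strongly.
\item If $1$ is not an eigenvalue of $B$, then $\chi_{(1,\infty)}(B_h)\to\chi_{(1,\infty)}(B)$ strongly.
\end{enumerate}
\end{lemma}
\begin{proof}
For $w\in\mathcal D$ and $z=(1+B)w$,
\[
\|(1+B_h)^{-1}z-w\|\leqslant\|z-(1+B_h)w_h\|+\|w_h-w\|\to0 .
\]
So $(1+B_h)^{-1}\to(1+B)^{-1}$ strongly, and (i) follows by approximating $\varphi(t)$ uniformly by polynomials in $(1+t)^{-1}$. By (i), the spectral measures of $B_h$ in any vector converge weakly to that of $B$, which in case (ii) has no atom at $1$. So the projections in (ii) converge weakly. Weak convergence of projections to a projection is strong.
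\end{proof}

Fix $\sigma>Q/2$. Call an orthogonal projection $\Pi$ on $L_2$ \emph{regular} if its range lies in $W^\sigma$. Then $\Lambda^\sigma\Pi$ is bounded, by the closed graph theorem. By (S2), the functional $u\mapsto(\Pi u)(x)$ is bounded on $L_2$ for each $x\in G$. Let $e_\Pi(x)$ be the square of its norm. By Parseval's identity, for any orthonormal basis $\{\psi_j\}$ of the range of $\Pi$,
\[
e_\Pi(x)=\sum_j|\psi_j(x)|^2 .
\]
Thus $e_\Pi$ is the diagonal of the kernel of $\Pi$. Writing $1_G$ for the identity of $G$, we read off
\begin{equation}\label{density}
\rank\Pi=\int_Ge_\Pi(x)\,dx,\qquad\qquad e_{U_{g,h}\Pi U_{g,h}^{-1}}(1_G)=h^Qe_\Pi(g).
\end{equation}

\begin{lemma}\label{cont}
There is a constant $C$ such that $e_\Pi(1_G)\leqslant C\|\Lambda^\sigma\Pi\|^2$ for every regular $\Pi$. If $\Pi_h$ and $\Pi$ are regular, $\Pi_h\to\Pi$ strongly and $\sup_h\|\Lambda^\sigma\Pi_h\|<\infty$, then $e_{\Pi_h}(1_G)\to e_\Pi(1_G)$.
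\end{lemma}
\begin{proof}
By (S2), there is $b\in L_2$ with $u(1_G)=\langle\Lambda^\sigma u,b\rangle$ for all $u\in W^\sigma$. Hence
\[
e_\Pi(1_G)=\|(\Lambda^\sigma\Pi)^*b\|^2,
\]
which gives the bound. On the dense subspace $W^\sigma$, the operators $(\Lambda^\sigma\Pi_h)^*$ act as $\Pi_h\Lambda^\sigma$, so they converge there to $(\Lambda^\sigma\Pi)^*$. Being uniformly bounded, they also converge on $b$.
\end{proof}

\subsection{The group von Neumann algebra}\label{sec-vn}

The algebra $\VN(G)$ consists of the bounded operators that commute with the right translations $\rho(x)u(y)=u(yx)$. Its Plancherel trace $\tau$ is faithful and normal, and $\tau(B^*B)=\|\kappa\|^2$ whenever $B\in\VN(G)$ is left convolution by $\kappa\in L_2$; see \cite[Chapters 13 and 17]{Dix77}.

Let $\Pi\in\VN(G)$ be a regular projection, and choose $\kappa\in L_2$ with $(\Pi u)(1_G)=\int\kappa(y)u(y^{-1})\,dy$. Then
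\[
(\Pi u)(x)=(\Pi\rho(x)u)(1_G)=\int_G\kappa(y)u(y^{-1}x)\,dy .
\]
So $\Pi$ is left convolution by $\kappa$, and
\begin{equation}\label{tau}
\tau(\Pi)=\|\kappa\|^2=e_\Pi(1_G).
\end{equation}

The following consequence of homogeneity is known; compare \cite{tER97} and \cite[Appendix A]{LMSZ26}.

\begin{lemma}\label{model}
The operator $P_g$ has no eigenvalues. For $s>0$, the projection $\Pi_s=\chi_{[0,s)}(P_g)$ is regular, and
\[
e_{\Pi_s}(1_G)=\frac{s^{Q/m}\,\tau(e^{-P_g})}{\Gamma(\frac Qm+1)} .
\]
\end{lemma}
\begin{proof}
The projection $\Pi_s$ is regular by Corollary \ref{domains}. It lies in $\VN(G)$ because $P_g$ is right-invariant. By \eqref{conj}, $U_{1_G,h}\Pi_1U_{1_G,h}^{-1}=\Pi_{h^m}$. So \eqref{density} and \eqref{tau} give
\[
\tau(\Pi_s)=e_{\Pi_s}(1_G)=c\,s^{Q/m},\qquad c=e_{\Pi_1}(1_G)<\infty .
\]
The measure $S\mapsto\tau(\chi_S(P_g))$ on $[0,\infty)$ is therefore $c\,d(s^{Q/m})$. It has no atoms and $\tau$ is faithful, so $P_g$ has no eigenvalues. Integrating $e^{-s}$ against it gives $\tau(e^{-P_g})=c\,\Gamma(\frac Qm+1)$.
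\end{proof}

\section{Proof of the spectral asymptotic theorem}\label{sec-proof}

Fix $\gamma>0$ and $f\in C_c^\infty(G)$. Put $\beta=2\gamma/m$, and
\[
T=AA^*=M_f(1+P)^{-\beta}M_{\bar f},\qquad E_h=\chi_{(h^{2\gamma},\infty)}(T),\qquad\Pi_{g,h}=U_{g,h}E_hU_{g,h}^{-1}.
\]
Choose an integer $n$ with $2n\gamma>Q/2$, and take $\sigma=2n\gamma$ in Section \ref{sec-proj}.

\subsection{A uniform bound}

\begin{lemma}\label{bound}
The projections $E_h$ are regular, and $\sup_{g,h}\|\Lambda^\sigma\Pi_{g,h}\|<\infty$. If $f(g)=0$, then $e_{E_h}(g)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{mult} and Corollary \ref{domains}, $T$ maps $W^s$ boundedly into $W^{s+2\gamma}$ for every $s\geqslant0$. So $\Lambda^\sigma T^n$ is bounded. Write $E_h=T^n\varphi(T)$, where $\varphi(t)=t^{-n}\chi_{(h^{2\gamma},\infty)}(t)\leqslant h^{-\sigma}$. This shows that $E_h$ is regular, with $\|\Lambda^\sigma E_h\|\leqslant Ch^{-\sigma}$. By \eqref{conj} and the spectral theorem,
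\[
\|\Lambda^\sigma\Pi_{g,h}\|=\|(1-h^{2v}\Delta)^{\sigma/2v}E_h\|\leqslant C\big(1+h^\sigma\|\Lambda^\sigma E_h\|\big)\leqslant C',
\]
with constants independent of $g$ and $h$.

The operator $(1+P)^{-\beta}M_{\bar f}T^{n-1}$ also maps $L_2$ into $W^\sigma$. So every function in the range of $T^n$, and hence of $E_h$, is $f$ times a continuous function. It vanishes wherever $f$ does.
\end{proof}

\subsection{The limit at a point}

The operators $L_{g,h}^{-\beta}$ are neither local nor uniformly bounded. We get around this by testing on vectors that first cancel $M_{\bar f}$ and then cancel the negative power.

\begin{lemma}\label{limit}
If $f(g)\neq0$, then $\Pi_{g,h}\to\chi_{[0,|f(g)|^{m/\gamma})}(P_g)$ strongly as $h\to0$.
\end{lemma}
\begin{proof}
Abbreviate $L_h=L_{g,h}$ and $f_h=f_{g,h}$. By \eqref{conj}, $\Pi_{g,h}=\chi_{(1,\infty)}(T_h)$, where
\[
T_h=h^{-2\gamma}U_{g,h}TU_{g,h}^{-1}=M_{f_h}L_h^{-\beta}M_{\bar f_h}.
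\]
By Lemma \ref{model}, $T_0=|f(g)|^2P_g^{-\beta}$ is a well-defined positive self-adjoint operator without eigenvalues, and $\chi_{(1,\infty)}(T_0)$ is the claimed limit. So it suffices to check the hypothesis of Lemma \ref{src} for $T_h$ and $T_0$.

Fix an integer $l>\beta$ and let $u\in C_c^\infty(G)$. By Corollary \ref{domains}, $(1+P_g^l)C_c^\infty(G)$ is dense in $L_2$. In view of \eqref{freeze}, Lemma \ref{src}(i) applies to $L_h^l$ and $P_g^l$. With $\varphi(t)=t^{1-\beta/l}/(1+t)$, it gives
\begin{equation}\label{frac}
L_h^{l-\beta}u=\varphi(L_h^l)(1+L_h^l)u\ \longrightarrow\ \varphi(P_g^l)(1+P_g^l)u=P_g^{l-\beta}u .
\end{equation}

Since $L_h^l$ is a differential operator, $L_h^lu$ is supported in $\supp u$. On that compact set, $f_h\to f(g)\neq0$ uniformly. For small $h$ we may therefore define
\[
w_h=\frac{L_h^lu}{\bar f_h},\qquad w=\frac{P_g^lu}{\overline{f(g)}},
\]
with $w_h=0$ off $\supp u$. Then $w_h\to w$ by \eqref{freeze}. Since $M_{f_h}\to f(g)$ strongly, \eqref{frac} gives
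\[
T_hw_h=M_{f_h}L_h^{l-\beta}u\ \longrightarrow\ f(g)P_g^{l-\beta}u=T_0w .
\]

It remains to see that the vectors $(1+T_0)w$ are dense. We have
\[
\overline{f(g)}\,(1+T_0)w=\theta(P_g)(1+P_g^l)u,\qquad\theta(t)=\frac{t^l+|f(g)|^2t^{l-\beta}}{1+t^l}.
\]
The function $\theta$ is bounded, and it is strictly positive for $t>0$. So $\theta(P_g)$ is bounded, self-adjoint and injective, and hence has dense range. It therefore maps the dense set $(1+P_g^l)C_c^\infty(G)$ onto a dense set.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{main} and \ref{local}]
By \eqref{density} and Lemmas \ref{cont} and \ref{bound},
\begin{equation}\label{dom}
h^Qe_{E_h}(g)=e_{\Pi_{g,h}}(1_G)\leqslant C\chi_{\supp f}(g),\qquad g\in G,\quad h>0.
\end{equation}
So every $E_h$ has finite rank. Hence $T$ and $A$ are compact, and the range of $E_h$ is spanned by the $\psi_k$ with $\mu(k,A)>h^\gamma$. We claim that, for every $g\in G$,
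\begin{equation}\label{pointwise}
\lim_{h\to0}h^Qe_{E_h}(g)=\frac{|f(g)|^{Q/\gamma}\,\tau(e^{-P_g})}{\Gamma(\frac Qm+1)} .
\end{equation}
If $f(g)=0$, both sides vanish by Lemma \ref{bound}. If $f(g)\neq0$, then Lemmas \ref{bound} and \ref{limit} allow us to apply Lemma \ref{cont} to $\Pi_{g,h}$, and Lemma \ref{model} with $s=|f(g)|^{m/\gamma}$ evaluates the limit. This proves Theorem \ref{local}.

Let $I$ be the integral over $G$ of the right-hand side of \eqref{pointwise}. By \eqref{density}, \eqref{dom} and dominated convergence,
\[
\lim_{h\to0}h^Q\rank E_h=I<\infty .
\]
Now $\mu(k,A)>h^\gamma$ if and only if $k<\rank E_h$. Given $t>0$, take $h=(t/k)^{1/Q}$, so that $k^{-1}\rank E_h\to I/t$ as $k\to\infty$. For large $k$, it follows that $k^{\gamma/Q}\mu(k,A)$ exceeds $t^{\gamma/Q}$ if $t<I$, and does not exceed it if $t>I$. Thus $k^{\gamma/Q}\mu(k,A)\to I^{\gamma/Q}$, which is Theorem \ref{main}.
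\end{proof}

\appendix

\section{Self-adjointness of uniformly Rockland operators}\label{app}

We prove Theorem \ref{reg} from (S1) and (S3). As in \cite{LMSZ25}, the method is the classical one of freezing coefficients.

Fix a real $\eta\in C_c^\infty(G)$ with $\|\eta\|=1$. Let $\mathcal K$ be the closure of $\{P_g:g\in G\}$ in the finite-dimensional span of the $X^\alpha$ with $\len\alpha=m$. It is compact, because the $a_\alpha$ are bounded. Every $R\in\mathcal K$ is positive, by Section \ref{sec-dil}, and satisfies the estimate \eqref{rockland}. The next lemma is a weak form of a result that \cite{LMSZ25} attributes to Higson.

\begin{lemma}\label{isrockland}
Every $R\in\mathcal K$ is a Rockland operator.
\end{lemma}
\begin{proof}
Given $\varepsilon>0$, there is $C_\varepsilon$ with $t^2\leqslant\varepsilon(1+t^4)+C_\varepsilon t^{m/v}$ for all $t\geqslant0$. By the spectral theorem and \eqref{rockland},
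\begin{equation}\label{eps}
\|\Delta u\|^2\leqslant\varepsilon\big(\|u\|^2+\|\Delta^2u\|^2\big)+c^{-2}C_\varepsilon\|Ru\|^2,\qquad u\in C_c^\infty(G).
\end{equation}
Summing over coordinates extends this to test functions with values in a Hilbert space.

Let $\xi$ be a smooth vector of a non-trivial irreducible unitary representation $\pi$, with $\pi(R)\xi=0$. Put $u_h(x)=h^{Q/2}\eta(\delta_hx)\,\pi(x)^{-1}\xi$. For every right-invariant differential operator $D$ we have $D(\pi(x)^{-1}\xi)=\pi(x)^{-1}\pi(D)\xi$, while a derivative falling on $\eta(\delta_hx)$ gives a factor $O(h)$. Hence $\|Du_h\|\to\|\pi(D)\xi\|$ as $h\to0$. Insert $u_h$ in \eqref{eps}, let $h\to0$, and then let $\varepsilon\to0$. We obtain $\pi(\Delta)\xi=0$. Since $-\Delta$ is Rockland, $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Put $q=lm$. By the Leibniz rule, $P^l=\sum_{\len\alpha\leqslant q}M_{b_\alpha}X^\alpha$ with $b_\alpha\in C_b^\infty(G)$, and its frozen principal part at $y\in G$ is $P_y^l$. It is positive and symmetric on $C_c^\infty(G)$, and so on $W^q$ by (S1). It is therefore enough to show that $1+h^qP^l:W^q\to L_2$ is onto for some $h\in(0,1]$. Constants $C$ below do not depend on $h$ or $y$.

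{\bf Step 1.} For $R\in\mathcal K$, the operator $R^l$ is positive and Rockland by Lemma \ref{isrockland}. So $1+R^l:W^q\to L_2$ is invertible, by (S3). The inverse depends continuously on $R$, and is thus bounded uniformly on $\mathcal K$. Conjugating by a dilation, we find that $S_y=(1+h^qP_y^l)^{-1}$ satisfies
\begin{equation}\label{resolvent}
\|h^{\len\alpha}X^\alpha S_y\|\leqslant C,\qquad\len\alpha\leqslant q .
\end{equation}

{\bf Step 2.} Let $r=\sqrt h$ and $\eta_y(x)=r^{-Q/2}\eta(\delta_{1/r}(xy^{-1}))$, so that $\int\eta_y(x)^2\,dy=1$ for all $x$. For $u\in C_c^\infty(G)$, define
\[
Su=\int_G\eta_y\,S_y(\eta_yu)\,dy\in W^q .
\]
The integrand is a continuous, compactly supported, $W^q$-valued function of $y$. Call a family of functions $c_y$ \emph{admissible} if $\supp c_y\subseteq\supp\eta_y$ and $|c_y|\leqslant Cr^{-Q/2}$. Then $\int|c_y(x)|^2dy\leqslant C$ for all $x$. The Cauchy--Schwarz inequality in $y$ and \eqref{resolvent} give, for $\len\alpha\leqslant q$,
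\begin{equation}\label{cs}
\Big\|\int_Gc_y\,h^{\len\alpha}X^\alpha S_y(\eta_yu)\,dy\Big\|^2\leqslant C\int_G\|\eta_yu\|^2dy=C\|u\|^2 .
\end{equation}

{\bf Step 3.} For a non-empty word $\alpha$, the family $h^{\len\alpha}X^\alpha\eta_y$ is $r$ times an admissible one, since $h/r=r$. Also, $|b_\alpha(x)-b_\alpha(y)|\leqslant Cr$ for $x\in\supp\eta_y$, because there $x=\exp(Y)y$ with $Y=O(r)$ and $b_\alpha$ has bounded derivatives. The lower order terms of $h^qP^l$ carry a spare factor $h\leqslant r$. So the Leibniz rule gives admissible families $c_{\alpha,y}$ such that, for $w\in W^q$,
\[
(1+h^qP^l)(\eta_yw)=\eta_y(1+h^qP_y^l)w+r\sum_{\len\alpha\leqslant q}c_{\alpha,y}\,h^{\len\alpha}X^\alpha w .
\]
Take $w=S_y(\eta_yu)$ and integrate over $y$. By \eqref{cs},
\[
\|(1+h^qP^l)Su-u\|\leqslant Cr\|u\| .
\]
In the same way, $\|h^{\len\alpha}X^\alpha Su\|\leqslant C\|u\|$ for $\len\alpha\leqslant q$. Since $\|w\|_{W^q}\leqslant C\|(1+P_{1_G}^l)w\|$ by Step 1, $S$ extends to a bounded map $L_2\to W^q$. For small $h$, the operator $(1+h^qP^l)S$ is then invertible on $L_2$, so $1+h^qP^l$ is onto.
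\end{proof}

\begin{thebibliography}{LMSZ26}

\bibitem[Agm65]{Agm65} S. Agmon, \emph{On kernels, eigenvalues, and eigenfunctions of operators related to elliptic problems}, Comm. Pure Appl. Math. 18 (1965), 627--663.

\bibitem[Ber04]{Ber04} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. 248 (2004), 325--344.

\bibitem[BS77]{BS77} M. Sh. Birman and M. Z. Solomyak, \emph{Asymptotic behavior of the spectrum of pseudodifferential operators with anisotropically homogeneous symbols}, Vestnik Leningrad. Univ. (1977), no.~13, 13--21.

\bibitem[CHT21]{CHT21} Y. Colin de Verdi\`ere, L. Hillairet and E. Tr\'elat, \emph{Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results}, Ann. H. Lebesgue 4 (2021), 897--971.

\bibitem[Dix77]{Dix77} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem[FR16]{FR16} V. Fischer and M. Ruzhansky, \emph{Quantization on nilpotent Lie groups}, Progress in Mathematics 314, Birkh\"auser, 2016.

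\bibitem[G{\aa}r53]{Gar53} L. G{\aa}rding, \emph{On the asymptotic distribution of the eigenvalues and eigenfunctions of elliptic differential operators}, Math. Scand. 1 (1953), 237--255.

\bibitem[LM72]{LM72} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications I}, Springer, 1972.

\bibitem[LMSZ25]{LMSZ25} S. Liu, E. McDonald, F. Sukochev and D. Zanin, \emph{Uniformity of maximal hypoellipticity on graded Lie groups: from pointwise to global}, arXiv:2512.12646.

\bibitem[LMSZ26]{LMSZ26} S. Liu, E. McDonald, F. Sukochev and D. Zanin, \emph{Weyl asymptotic formulas in the nilpotent Lie group setting}, arXiv:2605.09306.

\bibitem[M\'et76]{Met76} G. M\'etivier, \emph{Fonction spectrale et valeurs propres d'une classe d'op\'erateurs non elliptiques}, Comm. Partial Differential Equations 1 (1976), 467--519.

\bibitem[MSZ23]{MSZ23} E. McDonald, F. Sukochev and D. Zanin, \emph{Spectral estimates and asymptotics for stratified Lie groups}, J. Funct. Anal. 285 (2023).

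\bibitem[Pon26a]{Pon26a} R. Ponge, \emph{Noncommutative geometry, spectral asymptotics, and semiclassical analysis, I. Main results}, arXiv:2604.15008.

\bibitem[Pon26b]{Pon26b} R. Ponge, \emph{Noncommutative geometry, spectral asymptotics, and semiclassical analysis, II. Operator-theoretic tools}, arXiv:2611.25392.

\bibitem[Pon26c]{Pon26c} R. Ponge, \emph{A noncommutative geometric approach to Birman--Solomyak's Weyl laws, with applications to Connes' trace theorem}, arXiv:2612.02054.

\bibitem[RS80]{RS80} M. Reed and B. Simon, \emph{Methods of modern mathematical physics I: Functional analysis}, revised edition, Academic Press, 1980.

\bibitem[tER97]{tER97} A. F. M. ter Elst and D. W. Robinson, \emph{Spectral estimates for positive Rockland operators}, in: Algebraic groups and Lie groups, Cambridge University Press, 1997, 195--213.

\end{thebibliography}

\end{document}
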